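\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\let\ep=\varepsilon
\def\cb{\mathbb{C}}
\def\rb{\mathbb{R}}
\def\pb{\mathbb{P}}
\def\eb{\mathbf{E}}
\def\oc{\mathcal{O}}
\def\bc{\mathcal{B}}
\def\nc{\mathcal{N}}
\def\phi{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Prob}{Prob}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Positivity of Schur forms below the effective rank of the curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.}
\textit{Griffiths' conjecture on the positivity of Chern and Schur forms is
false in general. We show that every Griffiths positive bundle has weakly
positive Schur forms in all degrees up to the effective rank of its curvature,
divided by a power of the logarithm. This range is optimal up to the logarithm.
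For symmetric powers of a fixed bundle, it almost reaches their rank. We also
prove positivity in degree $d$ under a pinching of order $(\log d)^{-4}$, in
any rank, and deduce a monotonicity property of arithmetic Schur numbers.}%
\footnote{Key words: Chern forms, Schur forms, Griffiths positivity, Grassmann
integrals, arithmetic characteristic classes. MSC: 32L05, 53C55, 14G40.}

\section*{Introduction}

Let $X$ be a complex manifold of dimension $n$ and $(E,h)$ a holomorphic
hermitian vector bundle of rank $r$ on $X$. We write
$\Theta=\Theta(E,h)=\frac{i}{2\pi}\nabla^2$ for the curvature of its Chern
connection. For a scalar or matrix valued $(1,1)$-form
$T=i\sum T_{jk}\,dz_j\wedge d\bar z_k$ and a tangent vector $u$, we set
$T_u:=\sum T_{jk}u_j\bar u_k$. The bundle is \textit{Griffiths positive} if
$\Theta_u$ is positive definite for all $u\neq0$.

A partition $\lambda$ of $d$ with at most $r$ parts defines a character
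$S_\lambda$ of $GL_r$, hence a \textit{Schur form}
$S_\lambda(E,h):=S_\lambda(\Theta)$ of type $(d,d)$. The partition
$(1,\dots,1)$ gives the Chern form $c_d(E,h)$ and the partition $(d)$ gives the
Segre form. A $(d,d)$-form is \textit{weakly positive} if it restricts to a
strictly positive volume form on every complex tangent $d$-plane.
Griffiths~\cite{gr} asked whether the Schur forms of a Griffiths positive bundle
are positive. The numerical counterpart for ample bundles is the theorem of
Fulton and Lazarsfeld~\cite{fl}.

\bigskip
Some particular forms are known to be weakly positive. Griffiths treated $c_2$
in rank two. Mourougane~\cite{mo}, while computing Bott--Chern classes on
$\pb(E)$, identified the Segre forms with the fiber integrals of the powers of
the curvature of $\oc_E(1)$. This identity gives their positivity, as
Guler~\cite{gu} showed, and Diverio and Fagioli~\cite{df} extended the method to
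flag bundles. Wan~\cite{wa2} treated $c_3$.

Other results cover all Schur forms under a stronger hypothesis. This is Nakano
or dual Nakano positivity in the work of Li~\cite{li} and Finski~\cite{fi},
after Bott and Chern~\cite{bc}, and strongly decomposable positivity
in~\cite{wa1}. Some restriction is needed, for Du~\cite{du} recently constructed
in each rank $r\geq9$ a Griffiths positive metric whose form $c_r$ is negative
on an open set.

\bigskip
Our aim is to show that the conjecture survives in a large range of degrees.
Define the \textit{effective rank} of a Griffiths positive bundle at $x\in X$ by
$$\rho:=\min_{0\neq u\in T_xX}\frac{\tr\Theta_u}{\|\Theta_u\|}\in[1,r],$$
where $\|\cdot\|$ is the operator norm. It is the largest number such that
$\rho\,\Theta\leq c_1(E,h)\,\mathrm{Id}$ in the sense of Griffiths. Say also
that $(E,h)$ is \textit{$\ep$-pinched} at $x$ if there is a positive
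$(1,1)$-form $\omega$ with $(1-\ep)\omega_u\leq\Theta_u\leq(1+\ep)\omega_u$ for
all $u\in T_xX$.

\bigskip
\textbf{Main theorem.}
\textit{There is an absolute constant $c>0$ with the following property. Let
$(E,h)$ be Griffiths positive, $x\in X$ and $1\leq d\leq n$. Assume that at $x$
one of the following holds:
\begin{itemize}
\item[(i)] the effective rank satisfies $d\,(\log 2d)^8\leq c\,\rho$;
\item[(ii)] the bundle is $\ep$-pinched with $\ep\leq c\,(\log 2d)^{-4}$.
\end{itemize}
Then all Schur forms of degree $d$ of $(E,h)$ are weakly positive at $x$.}

\bigskip
The constant depends neither on the rank nor on the dimension. In both
conditions, only the constant and the logarithm could be improved. Indeed, the
sum of $r$ copies of a positive line bundle has $\rho=r$ and $c_{r+1}=0$, and
Du's examples are $\ep$-pinched for some $\ep<1$. By comparison, pinching forces
Nakano or dual Nakano positivity on a base of dimension $r$ only when
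$\ep=O(1/r)$. The effective rank is automatically large for the bundles
associated with $E$ by large representations. For instance, if $R$ is the rank
of $\mathrm{Sym}^kE$, the Schur forms of $\mathrm{Sym}^kE$ are weakly positive
as long as $d(\log2d)^8\leq cR/r$ (section~\ref{special}).

We do not know whether the logarithms can be removed. We have not computed $c$,
and our results do not decide the open case of $c_4$ in rank four.

\bigskip
The proof expresses a top Chern form through a Gaussian integral of $e^{V}$ in
anticommuting variables, where $V$ is quartic. Griffiths' condition controls $V$
on decomposable tensors only. The main step, theorem~\ref{zerofree}, shows that
this weak control keeps the integral from vanishing. We expand its logarithm in
trees and cut the trees into pieces of logarithmic size. We then order the
vertices so that almost all of them both create and annihilate a fermion. Such
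vertices obey a much better operator bound than the others.

Several tools are borrowed. Bounding a cubic fermionic operator by its
anticommutator with its adjoint is an idea we take from Christiansen~\cite{ch}.
The tree expansion is a variant of stochastic quantization~\cite{pw,abdg}, and
the auxiliary field $\tilde\phi$ is that of Martin, Siggia and Rose~\cite{msr}.
For ordinary mixed discriminants, which correspond to diagonal curvature
matrices, a zero-free region independent of the dimension is due to
Barvinok~\cite{ba}.

The last section gives an application to Arakelov geometry. Throughout, $C$
denotes absolute positive constants which may change from line to line.

\tableofcontents

\section{Chern forms as Gaussian integrals}

A \textit{Gaussian family} is a set of anticommuting generators with a
skew-symmetric complex covariance. No positivity is required. The expectation
$\eb$ is the linear form on the exterior algebra given by Wick's rule: $\eb1=1$,
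odd monomials have expectation zero, and
$$\eb(\psi_{1}\cdots\psi_{2p})=
\mathrm{Pf}\big(\eb(\psi_a\psi_b)\big)_{1\leq a,b\leq 2p}$$
for any generators $\psi_1,\dots,\psi_{2p}$. Two families are
\textit{independent} if their mutual covariances vanish. The expectation can then
be taken in one family after the other. When generators depend on real
parameters, the expectation of an integral means the integral of the
expectation.

For a multilinear form $w$ on hermitian spaces, $|w|$ denotes the supremum of
$|w(x_1,\dots,x_p)|$ over unit vectors. A multilinear form is evaluated on
vectors with odd entries by the formula
$\sum w_{i_1\dots i_p}\psi^1_{i_1}\cdots\psi^p_{i_p}$. If $w$ is alternating,
this expression is symmetric in $\psi^1,\dots,\psi^p$.

\bigskip
Let $\omega=i\sum dz_j\wedge d\bar z_j$ on $\cb^d$, and let $T$ be a $d\times d$
matrix of constant $(1,1)$-forms such that every $T_u$ is hermitian. Set
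$\|T\|:=\max_{|u|=1}\|T_u\|$ and define a polynomial $F_T$ by
$$\det(\omega\,\mathrm{Id}+zT)=F_T(z)\,\omega^d.$$
It has real coefficients and degree at most $d$, and $F_T(0)=1$.

\begin{prop}\label{gauss}
There are a Gaussian family $\psi=(\psi_1,\dots,\psi_{4d})$ with covariance
matrix of norm $1$ and an alternating $4$-form $v$ with $|v|\leq48\|T\|$ such
that, for $V=\frac1{24}v(\psi,\psi,\psi,\psi)$ and $Z(z)=\eb(e^{zV})$,
\begin{equation}\label{radial}
F_T(z)=\frac1{d!}\int_0^\infty s^dZ(z/s)\,e^{-s}\,ds .
\end{equation}
\end{prop}

\begin{proof}
Take as generators the $i\,dz_j$, the $d\bar z_j$ and $2d$ further odd variables
$\chi_\alpha,\bar\chi_\alpha$. Set $A=\sum\bar\chi_\alpha\chi_\alpha$ and
$V=\sum\bar\chi_\alpha T_{\alpha\beta}\chi_\beta$. Define $\eb(f)$ as the
coefficient of $A^d\omega^d/(d!)^2$ in the top degree part of $fe^{A+\omega}$.
This is a Gaussian expectation, whose covariance pairs each generator with its
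conjugate with coefficient $\pm1$. We have
$V^j(A\omega)^{d-j}=\big(\frac{(d-j)!}{d!}\big)^2\eb(V^j)A^d\omega^d$ and
$(A\omega+zV)^d=F_T(z)A^d\omega^d$. Hence
$$F_T(z)=\sum_{j=0}^d\frac{(d-j)!}{d!}\,\frac{\eb(V^j)}{j!}\,z^j,$$
which is (\ref{radial}).

For unit vectors $a,a',u$ we have $|\langle T_ua,a'\rangle|\leq\|T\|$. The norm
of a matrix is at most twice its numerical radius, so the quadrilinear form with
coefficients $T_{\alpha\beta jk}$ has norm at most $2\|T\|$. The form $v$ is the
signed sum of its $24$ permutations.
\end{proof}

\section{An estimate for quartic operators}

On the Fock space $\Lambda\cb^M$, denote by $a_i^*$ the exterior product by the
$i$-th basis vector (a \textit{creator}) and by $a_i$ its adjoint (an
\textit{annihilator}). The operator $\nc=\sum a_i^*a_i$ is the degree. For
$p=1,2,3$, let
$$X_p(w)=\sum w_{ijkl}\,a_i^\#a_j^\#a_k^\#a_l^\#,$$
where the first $p$ factors are creators and the others are annihilators.

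\begin{lemma}\label{quartic}
For $p=1,2,3$ and all $\eta,\eta'\in\Lambda\cb^M$,
$$|\langle\eta,X_p(w)\eta'\rangle|\leq
11\,M\,|w|\;\|\nc^{1/2}\eta\|\,\|\nc^{1/2}\eta'\|.$$
\end{lemma}

\begin{proof}
Fix $e\geq1$. Let $\mu$ be the supremum of the norms of the operators $X_2(w)$
on $\Lambda^{\leq e}\cb^M$, for $|w|\leq1$.

Consider first $B_l=\sum_ia_i^*P_{il}$ with $P_{il}=\sum_{jk}w_{ijkl}a_ja_k$ and
$|w|\leq1$. We may take $w$ skew in $j,k$. The anticommutation relations give
$$B_l^*B_l+B_lB_l^*=\sum_iP_{il}^*P_{il}
+\sum_{i,i'}a_{i'}^*[P_{i'l},P_{il}^*]a_i,$$
$$[P_{i'l},P_{il}^*]=2\sum_{jk}w_{i'jkl}\overline{w_{ijkl}}
-4\sum_{jkk'}w_{i'jkl}\overline{w_{ijk'l}}\,a_{k'}^*a_k .$$
If two arguments of $w$ are fixed to be unit vectors, the remaining matrix has
squared Hilbert--Schmidt norm at most $M$. If one argument is fixed, the squared
Hilbert--Schmidt norm is at most $M^2$. By Cauchy--Schwarz, a contraction of $w$
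with $\overline w$ along two indices is therefore a quadrilinear form of norm at
most $M$. A contraction along three indices is a matrix of norm at most $M^2$.
It follows that on $\Lambda^{\leq e}$
\begin{equation}\label{anti}
\sum_l(B_l^*B_l+B_lB_l^*)\leq2M^2e+5M\mu .
\end{equation}

Now let $p=1$ or $2$ and $|w|\leq1$. Write $X_p(w)=\sum_lB'_la_l$. Either the
$B'_l$ or their adjoints have the form just considered. For unit vectors
$\eta,\eta'\in\Lambda^{\leq e}$ we obtain from (\ref{anti})
$$|\langle\eta,X_p(w)\eta'\rangle|^2
\leq\sum_l\|B_l'^*\eta\|^2\sum_l\|a_l\eta'\|^2\leq(2M^2e+5M\mu)\,e.$$
For $p=2$ this gives $\mu^2\leq2M^2e^2+5Me\mu$, so $\mu\leq6Me$. The bound $6Me$
follows for $p=1$, and for $p=3$ by taking adjoints.

Finally, $X_p(w)$ is homogeneous, and it only connects degrees $e',e''\geq1$
with $|e'-e''|\leq2$. For such degrees
$6\max(e',e'')\leq11\sqrt{e'e''}$. We conclude by Cauchy--Schwarz on the degree.
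\end{proof}

No such estimate holds for four creators or four annihilators. The purpose of
the next two sections is to make those operators rare.

\section{Expansion in trees}

From here to the end of section~\ref{disc}, $N\geq4$ is an integer and
$\ell:=\lceil\log N\rceil$. We fix a Gaussian family $\psi_1,\dots,\psi_N$ whose
covariance matrix $\Gamma$ has norm at most $1$, and an alternating $4$-form $v$
on $\cb^N$ with
$$|v|\leq1/N .$$
We set $V(\psi)=\frac1{24}v(\psi,\psi,\psi,\psi)$ and $Z(z)=\eb(e^{zV})$. We
will estimate the coefficients of the formal series
$$zZ'(z)/Z(z)=\sum_{k\geq1}p_kz^k.$$

Choose a smooth function $R$ on $\rb$ with support in $(0,1)$, with
$0\leq R\leq2$ and $\int R=1$. The function $\kappa(t)=\int_{|t|}^\infty R$ is
smooth with compact support, $0\leq\kappa\leq1$ and $\kappa(0)=1$. A
\textit{field} is a vector of $N$ generators depending on a time $t\in\rb$.
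Introduce two fields $\phi,\tilde\phi$ with
\begin{equation}\label{cov}
\eb\,\phi_i(t)\phi_j(s)=\kappa(t-s)\Gamma_{ij},\quad
\eb\,\phi_i(t)\tilde\phi_j(s)=R(s-t)\Gamma_{ij},\quad
\eb\,\tilde\phi_i(t)\tilde\phi_j(s)=0.
\end{equation}
Let $b$ be the trilinear map with components
$b_i=\sum_j\Gamma_{ij}v(e_j,\cdot,\cdot,\cdot)$. Define vectors of odd
polynomials in $\phi$ by $G_0(t)=\phi(t)$ and
\begin{equation}\label{trees}
G_j(t)=\frac16\sum_{j_1+j_2+j_3=j-1}\int R(s-t)\,
b\big(G_{j_1}(s),G_{j_2}(s),G_{j_3}(s)\big)\,ds .
\end{equation}
Thus $G_j$ is a sum over the plane ternary trees with $j$ nodes and $2j+1$
leaves. There are at most $8^j$ of them. Each node carries a copy of $v$ and a
time, and times increase away from the root. Each leaf carries $\phi$, taken at
the time of its parent.

\begin{lemma}\label{treeformula}
$\displaystyle p_k=\frac1{24}\sum_{j_1+\dots+j_4=k-1}
\eb\,v\big(G_{j_1}(0),G_{j_2}(0),G_{j_3}(0),G_{j_4}(0)\big).$
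\end{lemma}

\begin{proof}
Let $D_s$ be the even derivation with
$D_s\phi(t)=\frac16R(s-t)\,b(\phi(s),\phi(s),\phi(s))$. Let $F$ be a polynomial
in the $\phi(t)$, $t\leq\tau$. For $s\geq\tau$, the quantity
$\eb(Fe^{zV(\phi(s))})$ depends on $s$ only through the factors $\kappa(s-t)$ of
the contractions between $F$ and the exponential. By Wick's rule its derivative
is $-z\,\eb(D_sF\cdot e^{zV(\phi(s))})$. For $s\geq\tau+1$ it equals
$Z(z)\eb(F)$. Hence
$$\eb(Fe^{zV(\phi(\tau))})=Z(z)\,\eb(F)
+z\int_\tau^\infty\eb(D_sF\cdot e^{zV(\phi(s))})\,ds.$$
Iterating, we find $\eb(Fe^{zV(\phi(\tau))})=Z(z)\,\eb(H_\tau F)$ as formal
series, where
$$H_\tau=\sum_{j\geq0}z^j\int_{\tau<s_1<\dots<s_j}D_{s_j}\cdots D_{s_1}\,
ds_1\cdots ds_j .$$
By Leibniz' rule, $H_\tau$ is multiplicative. So $\Psi(t):=H_t\phi(t)$ satisfies
$$\Psi(t)=\phi(t)+\frac z6\int R(s-t)\,b(\Psi(s),\Psi(s),\Psi(s))\,ds,$$
that is, $\Psi=\sum z^jG_j$. With $\tau=0$ and $F=V(\phi(0))$ we get
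$Z'=Z\cdot\eb\,V(\Psi(0))$.
\end{proof}

We now cut the trees into pieces of size about $\ell$. Consider expressions
\begin{equation}\label{initial}
\begin{split}
U_0&=v\big(G_{j_1}(0),G_{j_2}(0),G_{j_3}(0),G_{j_4}(0)\big),\\
U_a&=\int_0^kv\big(\tilde\phi(t),G_{j_1}(t),G_{j_2}(t),G_{j_3}(t)\big)\,dt
\qquad(1\leq a\leq m),
\end{split}
\end{equation}
where the indices $j_\nu$ depend on the factor and are all less than $\ell$. The
\textit{weight} of such a factor is $1+\sum j_\nu$, the number of copies of $v$
in it.

\begin{lemma}\label{pieces}
The number $p_k$ is a linear combination, with coefficients in $[0,1]$, of at
most $N^4C^k$ expectations $\eb(U_0U_1\cdots U_m)$. In each of them
$m\leq k/\ell$ and the weights add up to $k$.
\end{lemma}

\begin{proof}
Lemma~\ref{treeformula} is a sum over plane rooted trees with $k$ nodes, and all
times lie in $[0,k]$. Go through a tree from the leaves to the root. Sever a
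node from its parent as soon as the part still attached to it, itself included,
has at least $\ell$ nodes. This leaves a root piece, which is a term of some
$U_0$. The other $m$ pieces have the shape of a term of some $U_a$ of weight at
least $\ell$. Conversely, any assembly of such pieces, each non-root piece being
grafted on a leaf of another piece, arises from exactly one tree.

Now expand $\eb(U_0\cdots U_m)$ by Wick's rule. The field $\tilde\phi(s)$ of
$U_a$ must be contracted with a leaf $\phi(t)$. This gives the factor
$R(s-t)\Gamma$, which by (\ref{trees}) grafts $U_a$ on this leaf. The factor
vanishes unless $t<s$, and all leaves of $U_a$ have times at least $s$. So the
graftings contain no cycle, and they form a tree rooted at $U_0$. When we sum
over all indices, each assembly appears $m!$ times. Therefore
$$p_k=\sum_m\frac1{24\cdot6^m\,m!}\sum\eb(U_0\cdots U_m),$$
where the inner sum is over the indices for which the total weight is $k$ and
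each $U_a$, $a\geq1$, has weight at least $\ell$. The number of terms is at most
$(k+1)\ell^{4(k/\ell+1)}\leq N^4C^k$.
\end{proof}

\section{Ordering the vertices}\label{order}

Assume $k\leq N^2$ and fix one of the products $U_0\cdots U_m$. We will rewrite
its expectation in terms of more general products.

A \textit{unit} is an expression
$\int v(Y_1(t),\dots,Y_4(t))\,d\sigma(t)$, where $\sigma$ is the Dirac mass at
$0$ or Lebesgue measure on an interval. Units are even, so they commute. A
\textit{word} is an ordered list of units, divided into consecutive
\textit{blocks}, with the following structure.
\begin{itemize}
\item Each block has its own copy of the pair $(\phi,\tilde\phi)$.
\item There are finitely many further Gaussian families, called
\textit{colours}. A colour consists of \textit{left} fields and \textit{right}
fields. Two left fields, or two right fields, have covariance zero. The colours
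and the pairs attached to the blocks are all independent.
\item Each argument $Y_\nu$ of a unit is either \textit{free} or a \textit{leg}.
A free argument is $\tilde\phi$ or some $G_j$ with $j<\ell$, built on the fields
of the block. A leg is a left or right field of some colour.
\item For each colour, all units with a left leg of this colour stand strictly
before all units with a right leg of this colour.
\end{itemize}
The weight of a unit is $1$ plus the sum of the indices $j$ of its free
arguments $G_j$. It is at most $4\ell$. The weight $|\bc|$ of a block $\bc$ is
the sum of the weights of its units. The expectation of a word is that of the
product of its units. We start from the word $U_0\cdots U_m$, with one block and
no colour.

\subsection{Splitting a block}
Let $\bc$ be a block with at least two units. Divide it into two non-empty
consecutive parts $\bc'$ and $\bc''$. If $|\bc|\geq16\ell$, take for $\bc'$ the
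shortest initial segment of weight at least $|\bc|/4$. Both parts then have
weight at most $3|\bc|/4$. If $|\bc|<16\ell$, take for $\bc'$ the first unit.

\medskip
\textit{First step.} Take two independent copies $(\phi',\tilde\phi')$ and
$(\phi'',\tilde\phi'')$ of the pair $(\phi,\tilde\phi)$. Take also a new colour,
with left fields $(\xi',\tilde\xi')$ and right fields $(\xi'',\tilde\xi'')$. The
covariance of a left field with a right field is that of the corresponding
fields in (\ref{cov}). Replace $(\phi,\tilde\phi)$ by
$(\phi'+\xi',\tilde\phi'+\tilde\xi')$ in $\bc'$, and by
$(\phi''+\xi'',\tilde\phi''+\tilde\xi'')$ in $\bc''$. No covariance changes, so
the expectation does not change.

In $\bc'$, write $G_j[\phi'+\xi']=G_j+G_j^\sharp$, where $G_j$ now means
$G_j[\phi']$. Then $G_0^\sharp=\xi'$, and for $j\geq1$
\begin{equation}\label{sharp}
G_j^\sharp(t)=\frac16\sum\int R(s-t)\,b(Y_1(s),Y_2(s),Y_3(s))\,ds .
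\end{equation}
Here the sum is over $Y_\nu\in\{G_{j_\nu},G^\sharp_{j_\nu}\}$ with
$j_1+j_2+j_3=j-1$, \textit{at least one $Y_\nu$ carrying a sharp}. Expand each
formerly free argument of the units of $\bc'$ into its two summands. Do the same
in $\bc''$. We treat each resulting term separately.

\medskip
\textit{Second step.} We remove the arguments $G_j^\sharp$ from $\bc'$, for
$j=\ell-1,\ell-2,\dots,1$ in this order. Suppose that $G_j^\sharp$ occurs $q$
times as an argument of a unit of $\bc'$. Take a new colour with left field
$\zeta$, right field $\tilde\zeta$, and
$\eb\,\zeta_i(t)\tilde\zeta_{i'}(s)=R(s-t)\Gamma_{ii'}$. Set
$$W=\frac16\sum\int v(\tilde\zeta(s),Y_1(s),Y_2(s),Y_3(s))\,ds,$$
with the same sum as in (\ref{sharp}). The contraction of $\zeta(t)$ with $W$ is
$G_j^\sharp(t)$. Replace the $q$ occurrences of $G_j^\sharp$ by $\zeta$ and
multiply the product by $W^q/q!$. The expectation does not change, because each
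of the $q!$ contractions in the new colour restores the former product.

Expand $W^q$. Each term consists of $q$ new units, which we put at the
\textit{end} of $\bc'$. Their sharp arguments have indices less than $j$, and
become left legs in the course of this step.

We treat $\bc''$ in the same way, with new colours and two changes. The field
$\tilde\zeta$ is now left and $\zeta$ is right, and the new units are put at the
\textit{beginning} of $\bc''$.

\medskip
Each resulting term is a word in which $\bc'$ and $\bc''$ are blocks. Their
weights have not changed. We say that the new units and colours were
\textit{created by $\bc$}. The construction gives the following two properties,
which later splittings preserve.
\begin{itemize}
\item[(a)] A created unit has at least one left leg and at least one right leg.
Two of its legs which have the same colour are equal.
\item[(b)] If a unit is created by $\bc$, the colours of its legs are created by
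$\bc$ or by sub-blocks of $\bc$. Each of these colours has at most $4|\bc|$ legs
in the whole word.
\end{itemize}

\subsection{Iteration}
At each stage we split all blocks which have at least two units. Since
$\log k\leq2\ell$, after $D\leq C\ell$ stages every block is a single unit. We
call the resulting words \textit{terminal}. A terminal word has total weight
$k$. It consists of $m+1$ \textit{initial} units, which come from
$U_0,\dots,U_m$, and of created units.

\begin{prop}\label{terminal}
The expectation $\eb(U_0\cdots U_m)$ is a linear combination of the expectations
of at most $N^4C^k\ell^{2k}$ terminal words. The coefficient of such a word lies
between $0$ and $\prod1/q!$. This product has at most $2\ell$ factors for each
split block $\bc$, and the corresponding integers $q$ add up to the number of
units created by $\bc$. Moreover $\sum_{\bc\ \mathrm{split}}|\bc|\leq Dk$.
\end{prop}

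\begin{proof}
The blocks of one stage are disjoint, which gives the last inequality. Only the
number of terms remains to be estimated.

For the purpose of counting, regard the $a$-th factor of $W^q$ as the child of
the $a$-th occurrence of $G_j^\sharp$. The history of an argument $G_j$ in
(\ref{initial}) is then a partly developed ternary tree. Each of its ends is
either a leg $\xi'$ or $\xi''$, or a symbol $G_i$ which never receives a sharp.
Label an end of the first kind by the stage at which it became a leg. Replace an
end of the second kind by a fixed tree with $i$ nodes, and label all the leaves
of this tree by $\infty$. We get a ternary tree with $j$ nodes, whose leaves have
labels in $\{1,\dots,D,\infty\}$. It determines the history, because a node is
developed exactly at the stage given by the least label below it.

An argument $G_j$ thus has at most $8^j(D+1)^{2j+1}$ histories. An argument
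$\tilde\phi$ has at most $D+1$. The procedure involves no other choice. The
number of terms is therefore at most $8^k(D+1)^{2k+4(m+1)}$, and we conclude
with $m\leq k/\ell$ and $D\leq C\ell$.
\end{proof}

\section{A zero-free disc}\label{disc}

Fix a terminal word. Each unit now has its own fields $(\phi,\tilde\phi)$, and
we first take the expectation in those.

\begin{lemma}\label{self}
After this partial expectation, a unit of weight $w$ with $p$ legs is the
integral, with respect to $d\sigma(t)$, of a $p$-linear form $M_t$ evaluated on
its legs at time $t$. The form vanishes if $p$ is odd. Otherwise
$$|M_t|\leq2\cdot8^w\,(2w+1-p)!!\;N^{1-p/2}.$$
\end{lemma}

\begin{proof}
Expand the free arguments. We get at most $8^w$ trees with $w$ nodes. Since
$\|\Gamma\|\leq1$, each tree is a multilinear form of norm at most $N^{-w}$ in
its $2w+2$ external arguments. Of these, $2w+2-p$ are contracted in pairs, in
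$(2w+1-p)!!$ ways. The matrix $\Gamma$ is a sum of $N$ matrices of rank at most
one and norm at most $1$. So the contractions cost at most $N^{w+1-p/2}$. Their
time kernels are bounded by $1$, except possibly one which is bounded by $2$.
The inner times are integrated against probability measures.
\end{proof}

We next represent the legs by operators. The covariance of a left field at time
$t$ with a right field at time $s$ has the form $\theta(t-s)\Gamma$, with
$\theta$ equal to $0$, $\kappa$, $R$ or $R(-\,\cdot)$. For non-zero $\theta$,
write $\theta(t)=\int\hat\theta(x)e^{itx}dx$ and set
$$f_t(x)=|\hat\theta(x)|^{1/2}e^{-itx},\qquad
f'_s(x)=\hat\theta(x)\,|\hat\theta(x)|^{-1/2}e^{-isx}.$$
Then $\langle f_t,f'_s\rangle=\theta(t-s)$ in $L^2(\rb)$. The norm of $f_t$ is a
positive constant, and by Plancherel's formula
\begin{equation}\label{bessel}
\int|\langle f_t,g\rangle|^2\,dt\leq C\|g\|^2\qquad(g\in L^2(\rb)).
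\end{equation}
The same holds for $f'_s$. The colour of a first step has three non-zero
kernels, and we use one copy of $L^2(\rb)$ for each of them.

In this way each colour receives a Hilbert space $\mathcal K$, and each of its
fields a family of vectors $f_t$ or $f'_t$ of $\mathcal K$. These families have
constant norm, satisfy (\ref{bessel}), and belong to a finite list depending
only on $R$. On the Fock space over the direct sum of the spaces
$\cb^N\otimes\mathcal K$, make the following substitutions.
\begin{itemize}
\item The $i$-th component of a left field becomes the annihilator of
$e_i\otimes f_t$.
\item The $j$-th component of a right field becomes the creator of
$\sum_i\Gamma_{ij}e_i\otimes f'_t$.
\end{itemize}
Each unit becomes an operator. The left legs of each colour precede its right
legs. So, by Wick's theorem, the expectation of the word is the vacuum
expectation of the ordered product of these operators. The integrand has compact
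support in all the times, since each created unit is tied to an initial one by a
chain of kernels $R$. We may thus restrict all integrals to a compact interval.

\begin{lemma}\label{norms}
On the vectors to which it is applied in this product, the operator of a unit of
weight $w$ has norm at most
\begin{itemize}
\item $N^7(C\ell)^w$ if the unit is initial;
\item $C^w\ell^{w-1}|\bc|$ if the unit was created by $\bc$.
\end{itemize}
\end{lemma}

\begin{proof}
For an initial unit, $\sigma$ has mass at most $N^2$ and $M_t$ has at most $N^4$
coefficients. By lemma~\ref{self} and $w\leq4\ell$, each coefficient is at most
$N(C\ell)^w$. The triangle inequality gives the first bound.

Let $\int X_t\,dt$ be the operator of a created unit. By (a), $X_t$ involves a
single vector $f_t$ or $f'_t$ for each of its colours. It therefore acts only on
the modes of the orthogonal sum $\mathcal H_t$ of the corresponding spaces
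$\cb^N\otimes f_t$ or $\cb^N\otimes f'_t$, and $\dim\mathcal H_t\leq4N$. It
contains a creator and an annihilator. Its creators and annihilators have
different colours, so the creators can be moved to the left at the cost of a
sign. Let $\nc_t$ be the number operator of $\mathcal H_t$. We claim that
$$|\langle\eta,X_t\eta'\rangle|\leq
C^w\ell^{w-1}\|\nc_t^{1/2}\eta\|\,\|\nc_t^{1/2}\eta'\|.$$
If the unit has four legs, then $w=1$, $|M_t|\leq1/N$, and the claim is
lemma~\ref{quartic}. If it has two legs, $X_t$ has the form
$\sum m_{ij}a_i^*a_j$. The matrix $(m_{ij})$ has norm at most $C^w\ell^{w-1}$ by
lemma~\ref{self}, and the claim is Cauchy--Schwarz.

By (\ref{bessel}), $\int\nc_t\,dt$ is at most $C$ times the number operator of
the colours of the unit. By (b), the vectors which occur just before and just
after applying the unit have degree at most $16|\bc|$ in these colours.
Integrating the claim in $t$ gives the second bound.
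\end{proof}

\begin{prop}\label{powersums}
For $1\leq k\leq N^2$, we have $|p_k|\leq N^{15}(C\ell^4)^k$.
\end{prop}

\begin{proof}
Consider a terminal word with its coefficient. The factors $|\bc|$ of
lemma~\ref{norms} combine with the factorials of proposition~\ref{terminal}
through the inequality
$$\frac{|\bc|^q}{q!}\leq\ell^{2q}\,e^{|\bc|/\ell^2}.$$
The product of all the exponentials is at most $e^{2\ell Dk/\ell^2}\leq C^k$.
Apart from this, a created unit of weight $w$ contributes at most
$C^w\ell^{w+1}\leq(C\ell^2)^w$, and an initial unit at most $N^7(C\ell)^w$.
Since $m\leq k/\log N$, we have $N^{7(m+1)}\leq N^7e^{7k}$. Each term is thus at
most $N^7(C\ell^2)^k$. We multiply by the numbers of terms given in
proposition~\ref{terminal} and lemma~\ref{pieces}.
\end{proof}

\begin{theo}\label{zerofree}
There is an absolute constant $C$ with the following property. For every
Gaussian family of $N\geq4$ generators with covariance of norm at most $1$, and
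every alternating $4$-form $v$,
$$\eb\exp\Big(\frac z{24}v(\psi,\psi,\psi,\psi)\Big)=
\prod_{i\leq N/4}(1-\alpha_iz)\quad\text{with}\quad
|\alpha_i|\leq C\,N(\log N)^4\,|v| .$$
\end{theo}

\begin{proof}
By homogeneity we may assume $|v|=1/N$. The polynomial $Z$ has degree at most
$N/4$ and $Z(0)=1$. So it has such a factorization, and $p_k=-\sum\alpha_i^k$.
For $\ell\leq k\leq N^2$ we have $N^{15}\leq e^{15k}$. Hence
proposition~\ref{powersums} gives $|p_k|\leq L^k$ in this range, with
$L=C\ell^4$.

Set $\beta_i=(\alpha_i/L)^\ell$. Their power sums of order at most $N/4$ have
modulus at most $1$. By Newton's identities, so do their elementary symmetric
functions. Cauchy's bound for the roots of a polynomial gives $|\beta_i|\leq2$.
Therefore $|\alpha_i|\leq2L$.
\end{proof}

\section{On Schur forms}

\subsection{The top Chern form}

\begin{theo}\label{top}
There is an absolute constant $c_0\in(0,1/5)$ such that, with
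$\ep_d:=c_0(\log2d)^{-4}$, the polynomial $F_T$ has no zero in the region
$|z|\,\|T\|\leq\ep_d$. Consequently, with $y=\|T\|/\ep_d$,
\begin{equation}\label{bounds}
|F_T(1)|\leq(1+y)^d,\qquad\text{and}\qquad
F_T(1)\geq(1-y)^d\quad\text{if }y<1 .
\end{equation}
\end{theo}

\begin{proof}
Apply proposition~\ref{gauss} and theorem~\ref{zerofree} with $N=4d$. If $c_0$
is small enough and $|z|\,\|T\|\leq\ep_d$, we get
$$d!\,F_T(z)=\int_0^\infty\prod_{i=1}^d(s-s_i)\,e^{-s}\,ds,\qquad
s_i=z\alpha_i,\quad|s_i|\leq d/5 .$$
The integral is a symmetric multi-affine function of the $s_i$. By the
Grace--Walsh--Szeg\H{o} theorem, its value at points of a disc is also attained
with all the $s_i$ equal to a single point $\beta$ of that disc. Now
$$\int_0^\infty(s-\beta)^de^{-s}ds=
e^{-\beta}\Big(d!-\int_0^{-\beta}x^de^{-x}dx\Big).$$
For $|\beta|\leq d/5$, the last integral has modulus at most
$(d/5)^de^{d/5}<(d/e)^d\leq d!$. So $F_T(z)\neq0$.

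We can thus write $F_T(z)=\prod_{i=1}^d(1-\gamma_iz)$ with $|\gamma_i|\leq y$.
If $y<1$, the real polynomial $F_T$ stays positive on $[0,1]$. Both inequalities
follow.
\end{proof}

\subsection{From the top Chern form to Schur forms}
Let $\lambda$ be a partition of $d$, and let $\lambda'_1,\lambda'_2,\dots$ be
the lengths of its columns. For a square matrix $M$ of size at least
$\lambda'_1$, denote by $\Delta_\lambda(M)$ the product of its leading principal
minors of sizes $\lambda'_j$. This is the diagonal matrix coefficient of a unit
highest weight vector in the representation $V_\lambda$ of $GL_r$. Schur's lemma
gives, for Haar probability measure on the unitary group,
\begin{equation}\label{haar}
S_\lambda(M)=\dim V_\lambda\int_{U(r)}\Delta_\lambda(U^*MU)\,dU .
\end{equation}

If $d\leq r$, we can also use an $r\times d$ matrix $g$ with independent
standard complex Gaussian entries. By Gram--Schmidt, $g$ is the product of the
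first $d$ columns of a Haar unitary matrix by an independent upper triangular
matrix. The triangular factor multiplies $\Delta_\lambda$ by a positive number
which does not depend on $M$. Hence, for some $a_{\lambda,r}>0$,
\begin{equation}\label{ginibre}
S_\lambda(M)=a_{\lambda,r}\int\Delta_\lambda(g^*Mg)\,d\!\Prob(g).
\end{equation}
Both formulas are polynomial identities in $M$, so they hold for matrices of
$(1,1)$-forms.

Finally, let $T$ be a hermitian matrix of $(1,1)$-forms on $\cb^d$, of size at
least $\lambda'_1$. Let $T^\lambda$ be the block diagonal matrix formed by its
leading principal submatrices of sizes $\lambda'_j$. It has size $d$, and
\begin{equation}\label{block}
\Delta_\lambda(\omega\,\mathrm{Id}+T)=F_{T^\lambda}(1)\,\omega^d,\qquad
\|T^\lambda\|\leq\|T\| .
\end{equation}

\subsection{Proof of the main theorem}
Fix a unitary frame of $E_x$ and restrict all forms to a complex $d$-plane of
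$T_xX$. In each case below we choose coordinates on this plane in which $\omega$
is the standard form.

\medskip
Assume (ii), with $c<c_0$. For every unitary matrix $U$ we have
$U^*\Theta U=\omega\,\mathrm{Id}+T$ with $\|T\|<\ep_d$. By (\ref{block}) and
(\ref{bounds}), the integrand of (\ref{haar}) is a positive volume form. This
settles the case.

\medskip
Assume (i), with $c\leq c_0^2/1200$. Then $\rho\,\ep_d^2\geq1200\,d$. As
$\ep_d\leq1$, we have in particular $d\leq r$. Take $\omega=c_1(E,h)$ and
$$T(g)=g^*\Theta g-\omega\,\mathrm{Id}.$$
For unit vectors $u,a\in\cb^d$, the vector $ga$ is standard Gaussian. So
$\langle T(g)_ua,a\rangle$ has the law of $\sum\nu_i(|g_i|^2-1)$, where the
$g_i$ are independent standard complex Gaussian variables and the $\nu_i$ are
the eigenvalues of $\Theta_u$. These satisfy $\sum\nu_i=1$ and
$0\leq\nu_i\leq1/\rho$. For $|s|\leq\rho/2$, the Laplace transform at $s$ of
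this variable is therefore at most $e^{s^2/\rho}$. Markov's inequality gives
$$\Prob\big(|\langle T(g)_ua,a\rangle|>t\big)\leq2e^{-\rho\min(t,t^2)/4}.$$

The unit sphere of $\cb^d$ has a $\frac18$-net with at most $17^{2d}$ points.
The norm $\|T(g)\|$ is at most twice the maximum of
$|\langle T(g)_ua,a\rangle|$ for $u,a$ in this net. Set $Y=\|T(g)\|/\ep_d$. For
$y\geq1/2$ we obtain
$$\Prob(Y>y)\leq2\cdot17^{4d}\,e^{-\rho\ep_d^2y/32}\leq e^{-10dy}.$$
We now use the second inequality of (\ref{bounds}) where $Y\leq1/2$. We use the
first one on each of the events $j/2<Y\leq(j+1)/2$, $j\geq1$. With (\ref{block})
this gives
\begin{eqnarray*}
\int\frac{\Delta_\lambda(g^*\Theta g)}{\omega^d}\,d\!\Prob(g)
&\geq&2^{-d}(1-e^{-5d})-\sum_{j\geq1}e^{d(j+1)/2}e^{-5dj}\\
&\geq&2^{-d}(1-e^{-5d})-2e^{-4d}\;>\;0 .
\end{eqnarray*}
By (\ref{ginibre}), $S_\lambda(E,h)$ is positive on the chosen plane.
\hfill$\square$

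\section{Some special cases}\label{special}

\subsection{Associated bundles}
We give all associated bundles their induced metrics. The constant $c$ is that
of the main theorem.

\begin{prop}
Let $(E,h)$ and $(E',h')$ be any Griffiths positive bundles, of ranks $r$ and
$r'$. All Schur forms of degree $d\leq n$ of the bundle $F$ are weakly positive
in each of the following cases.
\begin{itemize}
\item $F=E^{\oplus k}$ and $d(\log2d)^8\leq ck$.
\item $F=E\otimes E'$ and $d(\log2d)^8\leq c\min(r,r')$.
\item $F$ is associated with $E$ by a homogeneous polynomial representation of
$GL_r$ of positive degree, for example a symmetric, exterior or tensor power,
and $d(\log2d)^8\leq c\,\mathrm{rank}(F)/r$.
\end{itemize}
\end{prop}

\begin{proof}
These bundles are Griffiths positive, and it suffices to bound their effective
rank from below. For $E^{\oplus k}$ it is at least $k$. For $E\otimes E'$, the
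curvature in the direction $u$ has trace $r'\tr\Theta_u+r\tr\Theta'_u$ and norm
at most $\tr\Theta_u+\tr\Theta'_u$.

In a representation of degree $k$, each eigenvalue of the curvature is a sum of
$k$ eigenvalues of $\Theta_u$, hence is at most $k\tr\Theta_u$. By the symmetry
of the weights, the trace is $k\,\mathrm{rank}(F)\tr\Theta_u/r$.
\end{proof}

\subsection{Comparison with Nakano positivity}
On $\cb^r$, consider the curvature tensor
$$\Theta_{\alpha\beta}=\delta_{\alpha\beta}\,\omega-\frac{i\ep}2
\big(dz_\alpha\wedge d\bar z_\beta+dz_\beta\wedge d\bar z_\alpha\big),
\qquad0<\ep<1.$$
It is $\ep$-pinched, and its effective rank is at least $(1-\ep)r$. Its Nakano
form and its dual Nakano form both take the value $r-\ep r(r+1)/2$ on the
identity tensor. So both conditions fail as soon as $\ep>2/(r+1)$. Condition
(ii) applies in all degrees up to $\ep=c(\log2r)^{-4}$.

\section{An arithmetic application}

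Let $\mathcal X$ be a regular scheme, projective and flat over $\mathbb Z$, such
that $X=\mathcal X(\cb)$ has pure dimension $n\geq1$. Let $E$ be a vector bundle
of rank $r$ on $\mathcal X$. Metrics and functions on $X$ are taken invariant
under complex conjugation. For a partition $\lambda$ of $n+1$ with at most $r$
parts, let $\widehat S_\lambda(E,h)$ be the arithmetic characteristic class of
Gillet and Soul\'e~\cite{gs}.

For $\lambda=(n+1)$, Mourougane~\cite{mo} showed that its degree is the height
of $\pb(\overline E)$, up to a term which depends only on complex cohomology.
Among positive metrics, that height grows when the metric decreases. We obtain
the same behaviour for all Schur numbers under conformal changes.

\begin{theo}
Let $f\geq0$ be a smooth function on $X$, not identically zero. Assume that $h$
and $e^{-f}h$ are Griffiths positive. Assume also that at each point they both
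satisfy condition {\rm(i)}, or both satisfy condition {\rm(ii)}, with $d=n$.
Then
$$\widehat{\deg}\,\widehat S_\lambda(E,e^{-f}h)>
\widehat{\deg}\,\widehat S_\lambda(E,h).$$
\end{theo}

\begin{proof}
Let $\dot S_\lambda(M)$ be the derivative of $S_\lambda(M+t\,\mathrm{Id})$ at
$t=0$. It is a linear combination with positive coefficients of the $S_\mu$,
where $\mu$ is obtained by removing one box from $\lambda$. The coefficient for
a box in row $i$ is $r+\lambda_i-i$.

The bundle $(E,e^{-f}h)$ is the twist of $(E,h)$ by a hermitian line bundle with
arithmetic Chern class $a(f)=[(0,f)]$. We apply the formula for the classes of a
twist, and the rule $x\cdot a(\eta)=a(\omega(x)\wedge\eta)$, where $\omega(x)$
is the curvature form of $x$. The difference of the two degrees is then the
Bott--Chern integral
$$\frac12\int_0^1\!\!\int_Xf\;\dot S_\lambda(E,e^{-tf}h)\,dt .$$
The curvature of $e^{-tf}h$ is affine in $t$, and each of the conditions (i) and
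(ii) defines a convex set of curvature tensors. By the main theorem,
$\dot S_\lambda(E,e^{-tf}h)$ is a positive volume form for all $t\in[0,1]$.
\end{proof}

\end{document}
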